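\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform bounds for the height jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgos Gil, Holmes and de Jong proved that the height jump divisors of a semipositive hermitian line bundle are effective. For a class of metrics containing the biextension metrics of admissible normal functions, we show that these divisors are bounded above and below by fixed positive multiples of the pullback of a single analytic set, and that the metric extends continuously exactly off this set. At a normal crossings point we show that the height jump determines the logarithm of the metric up to a bounded function, and we find the next term. Such a uniform estimate was known for families of abelian varieties; here the Hodge numbers are arbitrary. As applications we answer a question of Hain on the extension of the biextension metric, prove a Chern--Weil formula for normal functions, and obtain the asymptotics of the Zhang--Kawazumi invariant in several variables with bounded error.
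\end{abstract}

\maketitle

\section{Introduction}

Throughout, $E$ is a reduced divisor on a complex manifold $X$ of dimension $n$, and $U$ is the complement of its support $|E|$. Consider a holomorphic line bundle $\ov L=(L,\|\cdot\|)$ on $U$ with a smooth semipositive hermitian metric. The height jump records the singularities of the metric as seen along one curve at a time. The aim of this paper is to show that, for the metrics coming from normal functions, it governs these singularities in a full neighbourhood of each boundary point.

We assume that $\ov L$ is \emph{Lear-extendable}: some power $\ov L^{\otimes N}$, $N>0$, extends as a continuously metrized line bundle over the complement of an analytic set $S\subset|E|$ of codimension at least two in $X$. This determines a $\qq$-line bundle $[\ov L,X]$ on $X$, see \cite[Section~1]{BHJ}. If $e$ is a local generator of the extension of $L^{\otimes N}$, we call $u=-\frac1N\log\|e\|$ a \emph{local potential}. A \emph{test curve} is a holomorphic map $\varphi\colon C\to X$ from a connected Riemann surface whose image meets $U$. Its \emph{height jump divisor}, introduced by R.~Hain \cite[Section~14]{Hain}, is
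\[ J_{\varphi,\ov L}=\varphi^*[\ov L,X]-[\varphi^*\ov L,C]\,. \]
Section~\ref{sec:potentials} gives a description that does not require the second extension to exist. The main theorem of J.~I.~Burgos Gil, D.~Holmes and R.~de~Jong \cite[Theorem~1.1]{BHJ} is the inequality $J_{\varphi,\ov L}\ge0$.

To go further we need a condition on the metric (see Remark~\ref{rem:sharp}). Call a chart $z=(z_1,\ldots,z_n)$ centred at $p\in|E|$ \emph{adapted} if $E$ is given in it by $z_1\cdots z_r=0$, and put $y_j=-\log|z_j|$ for $j\le r$. A function is \emph{roughly polynomial} in this chart if it is a quotient $P/Q$ of polynomials in $y=(y_1,\ldots,y_r)$ with real analytic coefficients, where $Q$ is comparable to a monomial for each ordering of the $y_j$. A metric is roughly polynomial if its local potentials become so after a proper surjective base change. The precise definitions are in Section~\ref{sec:rough}.

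For an analytic set $Z\subset|E|$, let $\varphi^*Z$ be the effective divisor on $C$ defined by the pullback of the ideal of $Z$. Our main results are the following two theorems.

\begin{theorem}\label{thm:main}
Let $\ov L$ be semipositive and Lear-extendable, with roughly polynomial metric. There is an analytic set $Z\subset|E|$, of codimension at least two in $X$, with the following properties.
\begin{enumerate}
\item[(a)] For each compact $K\subset X$ there are constants $c,c'>0$ such that every test curve $\varphi$ satisfies
\[ c\,\varphi^*Z\ \le\ J_{\varphi,\ov L}\ \le\ c'\,\varphi^*Z\qquad\text{at all points of }\varphi^{-1}K\,. \]
\item[(b)] The largest open set over which the metric extends to a continuous metric on $[\ov L,X]$ is $X\setminus Z$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:local}
Let $u$ be a plurisubharmonic function near $p$ that is roughly polynomial in an adapted chart $z$. There are rational functions $J$ and $b$ without poles on $\rr_{>0}^r$, homogeneous of degrees one and zero respectively, such that
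\begin{equation}\label{eq:expansion}
u(z)=-J(y)+b(y)+O\bigl(1/|\log|z||\bigr)\qquad\text{as $z\to0$ in $U$}\,.
\end{equation}
The function $b$ is bounded on $\rr^r_{>0}$, and $J$ extends to a non-negative concave Lipschitz function on $\rr_{\ge0}^r$. If $J=0$, then $b$ is constant.
\end{theorem}

No relation between the sizes of the $y_j$ is imposed in \eqref{eq:expansion}. When $u$ is a local potential, $J(m_1,\ldots,m_r)$ is the multiplicity of the height jump divisor of any test curve through $p$ on which $z_j$ vanishes to order $m_j$.

The case for which the height jump was introduced is the following. Let $\VV$ be a polarized variation of torsion-free integral Hodge structures of weight $-1$ on $U$, and let $\nu$ be an admissible normal function with values in its intermediate jacobian fibration. This fibration carries the hermitian biextension line bundle $\ov\BB$, see \cite{Hain}. The generating sections $s$ of $\nu^*\BB$ are biextension variations of mixed Hodge structure, with weight graded quotients $\zz(0)$, $\VV$, $\zz(1)$, and $-\log\|s\|$ is the \emph{height} of the variation. Hain's conjecture that $J_{\varphi,\nu^*\ov\BB}$ is effective is \cite[Theorem~1.4]{BHJ}. We strengthen it as follows.

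\begin{theorem}\label{thm:hodge}
Assume that $\VV$ has unipotent local monodromy at the smooth points of $E$. Then $\nu^*\ov\BB$ satisfies the hypotheses, and hence the conclusions, of Theorem~\ref{thm:main}. Its local potentials have an expansion \eqref{eq:expansion} in every adapted chart.
\end{theorem}

Note that $E$ need not have normal crossings.

Along a single test curve, the asymptotics of the height and the rationality of $J$ are due to G.~Pearlstein \cite[Theorems~5.19 and~5.37]{Pe}, following D.~Lear. Concavity of $J$ is in \cite[Section~4.4]{BHJ}. In several variables, T.~Hayama and Pearlstein \cite{HP} proved that the height is locally integrable. P.~Brosnan and Pearlstein \cite{BP} gave an independent proof of effectivity. They also showed that $J=0$ exactly when $\nu$ has no singularity at $p$, that the potential is then bounded, and that it is continuous at the smooth points of $E$. The closest result to ours is \cite[Theorem~1.1]{BHJab}, which gives $u=-J(y)+O(1)$ when $\VV$ is of type $(-1,0),(0,-1)$. Its proof uses the explicit formula for the metric on the Poincar\'e bundle, and it does not cover, for instance, the Ceresa cycle. To our knowledge, both the estimate $u=-J(y)+O(1)$ and the continuity of $u$ when $J=0$ are new for general $\VV$.

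The name ``roughly polynomial'', and the idea that a bound for such a function can be tested on arcs, come from B.~Bakker, B.~Klingler and J.~Tsimerman \cite[Section~4]{BKT}, who apply it to Hodge forms. We use a version with an error term, and apply it after subtracting the leading term from the height. Semipositivity is what shows that this one leading term is correct along all the strata through~$p$.

The paper is organized as follows. Section~\ref{sec:prelim} contains the key Lemma~\ref{lem:arcs} and the proof that heights are roughly polynomial. In Section~\ref{sec:main} we prove Theorems~\ref{thm:main} and~\ref{thm:local}, without using Hodge theory. In Section~\ref{sec:applications} we deduce Theorem~\ref{thm:hodge} and apply it to Hain's extension question, to Chern--Weil theory, and to two invariants of Riemann surfaces.

\section{Preliminary results}\label{sec:prelim}

We write $f\lesssim g$ if $f\le cg$ for a constant $c>0$, and $f\asymp g$ if $f\lesssim g\lesssim f$. For a tuple of complex numbers, $|\cdot|$ is the maximum norm.

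\subsection{Local potentials}\label{sec:potentials}

We refer to \cite[Chapters~I and~III]{Dem} for plurisubharmonic (psh) functions and Lelong numbers. A local potential $u$ is psh on $U$ and continuous off $S$. By the removable singularity theorems it extends uniquely to a psh function, first across $|E|\setminus S$ and then across $S$. Like every psh function, the extension satisfies
\begin{equation}\label{eq:limsup}
u(x)=\limsup_{z\to x,\ z\notin|E|}u(z)\,.
\end{equation}
Two local potentials differ by a pluriharmonic function.

Let $\varphi$ be a test curve and $t$ a coordinate centred at $q\in C$. Suppose that $\varphi^*\ov L$ has a Lear extension, or a subpolynomial one in the sense of \cite{BHJ}. By definition, the multiplicity $a$ of $J_{\varphi,\ov L}$ at $q$ then satisfies $u(\varphi(t))=a\log|t|+o(\log|t|)$. So $a$ is the Lelong number of $u\circ\varphi$ at $q$. For an arbitrary test curve we take these Lelong numbers as the definition of $J_{\varphi,\ov L}$. This point of view is present in \cite{BP} and \cite{BBHJ}.

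\subsection{Roughly polynomial functions}\label{sec:rough}

Fix $1\le r\le n$. Let $D=\{|z|<\rho\}\subset\cc^n$ with $\rho<1/e$, and let $D^*$ be the complement of $z_1\cdots z_r=0$. We shrink $D$ when necessary. Let $\mathcal A$ be the ring of real-valued power series in $z,\bar z$ converging on a polydisc larger than $D$. An element $P(z;Y)=\sum_\alpha a_\alpha(z)Y^\alpha$ of $\mathcal A[Y]=\mathcal A[Y_1,\ldots,Y_r]$ defines the function $P(z)=P(z;y)$ on $D^*$. We denote by $P^{(j)}$ the homogeneous component of degree $j$ of the real polynomial $P(0;Y)$.

Put $\Sigma=\{z\in D^*: y_1\ge\cdots\ge y_r\}$. The \emph{sectors} are the $r!$ sets obtained from $\Sigma$ by permuting $z_1,\ldots,z_r$.

\begin{definition}\label{def:rough}
A function on $D^*$ is \emph{roughly polynomial} if, after shrinking $D$, it equals $P(z)/Q(z)$ with $P,Q\in\mathcal A[Y]$, where on each sector $|Q(z)|\asymp y^\alpha$ for some $\alpha\in\zz^r$ depending on the sector.

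The metric of $\ov L$ is \emph{roughly polynomial} if each point of $X$ has a neighbourhood $X_0$ with a local potential $u$ and a proper surjective holomorphic map $\pi\colon X'\to X_0$ from a complex manifold, such that $\pi^{-1}|E|$ is a normal crossings divisor and $u\circ\pi$ is roughly polynomial in some adapted chart at each point of $\pi^{-1}|E|$.
\end{definition}

With the convention $y_{r+1}=1$, set
\[ T_d(y)=\prod_{k=1}^r(y_k/y_{k+1})^{d_k}\quad(d\in\zz^r)\,,\qquad \eps(z)=1/|\log|z||\,. \]
The function $T_d$ is homogeneous of degree $d_r$, and on $\Sigma$ all the ratios $y_k/y_{k+1}$ are at least $1$. We have $y^\alpha=T_{\hat\alpha}(y)$, where $\hat\alpha_k=\alpha_1+\cdots+\alpha_k$. We write $\ell\le d$ if $\ell_k\le d_k$ for all $k$. If this fails and $k$ is the least index with $\ell_k>d_k$, then
\begin{equation}\label{eq:absorb}
|z_k|\,T_\ell\ \le\ |z_k|\,y_k^M\,T_d\ \lesssim\ \eps\, T_d\qquad\text{on }\Sigma\,,
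\end{equation}
where $M=\max_j(\ell_j-d_j)$. Indeed, the product of the ratios $y_j/y_{j+1}$ for $j\ge k$ is $y_k$.

For $1\le k\le r$, let $B_k$ be the connected open set of $w=(w_{k+1},\ldots,w_n)$ with $|w|<\rho$ and $0<|w_{k+1}|<\cdots<|w_r|$; the last condition is empty if $k=r$. Put $y(w)=(-\log|w_j|)_{k<j\le r}$. An \emph{arc of depth $k$} is a map
\[ \gamma(t)=(t^{m_1},\ldots,t^{m_k},w)\,,\qquad m_1\ge\cdots\ge m_k>0\text{ integers},\quad w\in B_k\,. \]
It lies in $\Sigma$ for small $t\neq0$. With $\tau=-\log|t|$ we have, for $P\in\mathcal A[Y]$,
\begin{equation}\label{eq:onarc}
P(\gamma(t))=P_\gamma(\tau)+O(e^{-\tau/2})\,,\qquad P_\gamma(\tau)=P(0,w;\tau m,y(w))\in\rr[\tau]\,.
\end{equation}
This estimate is locally uniform in $w$. It remains valid, uniformly, if the first $k$ coordinates of $\gamma(t)$ are multiplied by numbers of modulus one.

The next lemma is a quantitative form of the test on curves in \cite[Section~4]{BKT}.

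\begin{lemma}\label{lem:arcs}
Let $P\in\mathcal A[Y]$ and $d\in\zz^r$. Suppose that $P(\gamma(t))=o(\tau^{d_k+1})$ as $t\to 0$, for every $k$ and every arc $\gamma$ of depth $k$. Then
\begin{enumerate}
\item[(a)] $P^{(j)}=0$ for $j>d_r$, and $|P^{(d_r)}|\lesssim T_d$ on the cone $y_1\ge\cdots\ge y_r>0$;
\item[(b)] $P(z)=P^{(d_r)}(y)+O(\eps T_d)$ on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $a_\alpha$ vanishes on $\{z_1=\cdots=z_k=0\}$ whenever $\hat\alpha_k>d_k$. Write $\alpha=(\alpha',\alpha'')$, with $\alpha'$ of length $k$. By \eqref{eq:onarc}, for $j>d_k$ the coefficient of $\tau^j$ in $P_\gamma$ is zero for all arcs of depth $k$. This coefficient is a polynomial in $m$, and the allowed $m$ are Zariski dense. Hence, for each $\alpha'$ with sum greater than $d_k$,
\[ \sum_{\alpha''}a_{\alpha',\alpha''}(0,w)\,y(w)^{\alpha''}=0\qquad(w\in B_k)\,. \]
This identity persists when $\bar w$ is replaced by an independent variable $w^*$ and $y_j(w)$ by $-\frac12\log(w_jw_j^*)$. Analytic continuation around the divisors $w_j=0$ shifts the $y_j(w)$ by arbitrary integer multiples of $\pi i$ and fixes the coefficients. So all the coefficients vanish, which proves the claim.

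We now estimate the terms of $P$ on $\Sigma$. If $\hat\alpha\not\le d$, let $k$ be the least index with $\hat\alpha_k>d_k$. By the claim, $a_\alpha(0)=0$ and $|a_\alpha(z)|\lesssim\max_{j\le k}|z_j|=|z_k|$. By \eqref{eq:absorb} the term is $O(\eps T_d)$. If $\hat\alpha\le d$, then $y^\alpha\le y_r^{\hat\alpha_r-d_r}T_d$ on the whole cone, and $a_\alpha(z)=a_\alpha(0)+O(|z|)$. Since $|z|$ and $1/y_r$ are $O(\eps)$ on $\Sigma$, both assertions follow.
\end{proof}

\subsection{Heights of biextension variations}

Let $\mathbb H$ be a polarized variation of pure Hodge structure on $D^*$ with unipotent monodromy. Let $H$ be its space of multivalued flat complex sections and $N_1,\ldots,N_r$ its monodromy logarithms. Write $z_j=e^{2\pi i\zeta_j}$ and $N(\zeta)=\sum_{j\le r}\zeta_jN_j$. Let $W^k$ be the weight filtration of $N_1+\cdots+N_k$, centred at zero. We use two classical results.

First, the Hodge filtration has the form $e^{N(\zeta)}\Psi(z)$ with $\Psi$ holomorphic on $D$. The filtration $\Psi(0)$ and a shift of $W^r$ form a mixed Hodge structure, of which the $N_j$ are endomorphisms of type $(-1,-1)$; see \cite{CKS}.

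Second, there is a decomposition $H=\bigoplus_{\ell\in\zz^r}H_\ell$ with $W_a^k=\bigoplus_{\ell_k\le a}H_\ell$ for all $k,a$, and the Hodge norm satisfies
\begin{equation}\label{eq:norm}
\|e^{N(\zeta)}v\|^2\asymp\sum_\ell T_\ell(y)\,|v_\ell|^2
\end{equation}
on $\Sigma$ near $0$, uniformly in $v\in H$. This is the norm estimate of \cite[Theorem~5.21]{CKS} and \cite[Theorems~3.4.1 and~3.4.2]{Ka1}. The variables $z_{r+1},\ldots,z_n$ are included by regarding them as boundary variables with trivial monodromy.

The following consequence is familiar in asymptotic Hodge theory. We include a proof, which uses the local normal form of Cattani and Kaplan \cite{CK}.

\begin{lemma}\label{lem:norm}
Suppose that the smallest non-zero step of the Hodge filtration has rank one, and let $\psi(z)$ be a holomorphic generator of that step of $\Psi(z)$. Then $\|e^{N(\zeta)}\psi(z)\|^2\asymp T_d$ on $\Sigma$ near $0$, for some $d\in\zz^r$.
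\end{lemma}

\begin{proof}
Let $H=\bigoplus I^{p,q}$ be Deligne's bigrading of the limit mixed Hodge structure. Each $W^k_a$ is a bigraded subspace, and the line $\cc\psi(0)$ is one of the $I^{p,q}$. Let $d_k$ be minimal with $\psi(0)\in W^k_{d_k}$, so that $\psi(0)\in\bigoplus_{\ell\le d}H_\ell$. The bigraded projection onto $\cc\psi(0)$ kills every $W^k_{d_k-1}$, hence every $H_\ell$ with $\ell\le d$ and $\ell\ne d$. Therefore the component $\psi_d(0)$ is non-zero, and \eqref{eq:norm} gives the lower bound.

Near $0$ we can write $\Psi(z)=A(z)\Psi(0)$, where $A$ is holomorphic and $A-1$ strictly lowers the index $p$. Suppose $z_j=0$ for some $j\le r$. Griffiths transversality gives $N_j\Psi^p(z)\subset\Psi^{p-1}(z)$, so $A^{-1}N_jA$ has no component lowering $p$ by two or more. The same is true of $N_j$, whereas $A^{-1}N_jA-N_j$ has only such components. Thus $A(z)$ commutes with $N_j$.

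It follows that on $\{z_1=\cdots=z_k=0\}$ the map $A(z)$ preserves $W^k$, and so $\psi(z)\in W^k_{d_k}$ there. Hence $|\psi_\ell(z)|\lesssim|z_k|$ on $\Sigma$ whenever $\ell_k>d_k$. The upper bound now follows from \eqref{eq:absorb} and \eqref{eq:norm}.
\end{proof}

\begin{proposition}\label{prop:height}
Let $\mathbb B$ be an admissible biextension variation on $D^*$ whose weight $-1$ quotient $\VV$ is polarized and has unipotent monodromy. Then its height $h$ is roughly polynomial.
\end{proposition}

\begin{proof}
Let $2g$ be the rank of $\VV$. In a fibre of $\mathbb B$, choose a basis $f_0,\ldots,f_g$ of $F^0$ such that $f_0$ lifts the generator of $\zz(0)$ and $f_1,\ldots,f_g\in W_{-1}$. Then $f=(f_1,\ldots,f_g)$ projects to a basis of $F^0\VV$. Let $1^\vee$ be the generator of $W_{-2}$, viewed as a real vector. The description of the height by Deligne's $\delta$-splitting \cite[Section~2]{BP} says that there is a real lift $v$ of the generator of $\zz(0)$ with $v+\frac{ih}{2\pi}1^\vee\in F^0$. This vector is congruent to $f_0$ modulo $f_1,\ldots,f_g$, and its wedge product with its conjugate is $\frac{h}{\pi i}\,v\wedge1^\vee$. Taking determinants in compatible flat real bases, we obtain
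\begin{equation}\label{eq:det}
h=\pi i\,\frac{\det_{\mathbb B}(f_0,\bar f_0,f,\bar f)}{\det_{\VV}(f,\bar f)}\,.
\end{equation}

By admissibility, the Hodge filtration extends to the canonical extension of $\mathbb B$, with locally free bigraded quotients $\mathrm{Gr}_F\mathrm{Gr}^W$ \cite{Ka2}. So we may take $f_a=e^{N(\zeta)}\psi_a(z)$, where the $\psi_a$ are holomorphic near $\ov D$ and $\psi_1(0),\ldots,\psi_g(0)$ are independent modulo $W_{-2}$. The operator $e^{-N(\operatorname{Re}\zeta)}$ is real and unipotent, so it does not change either determinant. We may therefore replace $f_a$ in \eqref{eq:det} by
\[ \exp\Bigl(\frac{i}{2\pi}\sum_jy_jN_j\Bigr)\psi_a(z)\,. \]
Both determinants are now polynomials in $y$ with real analytic coefficients. The function $Q=i^g\det_\VV(f,\bar f)$ is real, and so is $P=hQ$. Taking real parts of the coefficients we get $P,Q\in\mathcal A[Y]$.

The subspace $F^0\VV$ is lagrangian for the polarization $\langle\cdot,\cdot\rangle$. Hence $|Q|$ is a positive constant times $|\det(\langle f_a,\bar f_b\rangle)_{1\le a,b\le g}|$. The Hodge decomposition is orthogonal for the hermitian form $i\langle x,\bar x'\rangle$, which on each summand is the Hodge metric up to sign. So $|Q|$ is a positive constant times $\|f_1\wedge\cdots\wedge f_g\|^2$. The line $\bigwedge^gF^0\VV$ is the smallest non-zero step of the Hodge filtration of $\bigwedge^g\VV$. Lemma~\ref{lem:norm}, applied to each sector, finishes the proof.
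\end{proof}

\section{Uniform bounds for the height jump}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $u=P/Q$ as in Definition~\ref{def:rough}, with $u$ psh on $D$. We work on the sector $\Sigma$, where $|Q|\asymp T_d$ for some $d$. The functions $J$ and $b$ that we construct will not depend on the sector.

\smallskip
\emph{Step 1: the denominator.} Put $Q_0=Q^{(d_r)}$. Lemma~\ref{lem:arcs} gives $Q=Q_0(y)+O(\eps T_d)$. Hence
\begin{equation}\label{eq:Q}
|Q_0|\asymp T_d\,,\qquad Q(z)=Q_0(y)\,(1+O(\eps))
\end{equation}
on $\Sigma$ near $0$. By homogeneity the first estimate holds on the whole cone $y_1\ge\cdots\ge y_r>0$. By part (a) of the lemma, $Q_0$ is the top homogeneous component of $Q(0;Y)$. Thus $Q_0$ and $d_r$ are independent of the sector, and $Q_0$ has no zero on $\rr^r_{>0}$.

\smallskip
\emph{Step 2: slopes along arcs.} Let $\gamma$ be an arc of depth $k$, with data $m,w$. Since $|Q|\asymp T_d$, the polynomial $Q_\gamma$ has degree exactly $d_k$. By \eqref{eq:onarc} we have $u(\gamma(t))=P_\gamma(\tau)/Q_\gamma(\tau)+o(1)$. The subharmonic function $u\circ\gamma$ has a finite Lelong number at $0$, so $\deg P_\gamma\le d_k+1$. Therefore
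\begin{equation}\label{eq:slope}
u(\gamma(t))=-\kappa(m,w)\,\tau+O(1)\,,
\end{equation}
with $\kappa$ continuous in $w$. Like \eqref{eq:onarc}, this holds locally uniformly in $w$ and uniformly under rotation of the first $k$ coordinates.

By this uniformity, $\kappa(m,w)$ is the Lelong number at $(0,w)$ of the psh function $(t,w)\mapsto u(t^{m_1},\ldots,t^{m_k},w)$. By Siu's theorem \cite{Siu}, the sets $\{w:\kappa(m,w)\ge a\}$ are analytic in $B_k$. If $a<\kappa(m,w)$ for some $w$, this set has interior points, so it is all of $B_k$. Hence $\kappa(m,w)=\kappa(m)$ does not depend on $w$.

\smallskip
\emph{Step 3: comparing the depths.} The function
\[ F(y)=\max\{u(z): |z_j|=e^{-y_j}\text{ for }j\le r,\ z_j=0\text{ for }j>r\} \]
on $(-\log\rho,\infty)^r$ is convex and non-increasing in each variable, because $u$ is psh. For $v\in\rr^r_{\ge0}$ put
\[ J(v)=\lim_{\tau\to\infty}\frac{F(y)-F(y+\tau v)}{\tau}=\inf_{\tau>0}\frac{F(y)-F(y+\tau v)}{\tau}\,. \]
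This is a directional Lelong number in the sense of Kiselman \cite{Ki}. By convexity it is independent of $y$. The function $J$ is non-negative, concave and homogeneous of degree one. It is therefore superadditive, and so non-decreasing in each variable. As an infimum of continuous functions it is upper semicontinuous. It is also lower semicontinuous: for $0<\delta<1$, every $v'\in\rr^r_{\ge0}$ near $v$ satisfies $v'\ge(1-\delta)v$, so $J(v')\ge(1-\delta)J(v)$.

Fix $w\in B_k$ with $w_j=0$ for $j>r$. Applying \eqref{eq:slope} on the compact torus through $w$ gives $F(\tau m,y(w))=-\kappa(m)\tau+O(1)$. Thus $\kappa(m)=J(m,0)$. Since $J$ is continuous and homogeneous, we conclude that along every arc, of any depth,
\begin{equation}\label{eq:match}
J(y)=\kappa(m)\,\tau+o(\tau)\,,\qquad u+J(y)=o(\tau)\,.
\end{equation}

\smallskip
\emph{Step 4: the leading term.} By \eqref{eq:slope}, Lemma~\ref{lem:arcs} applies to $P$ with exponent $d+(1,\ldots,1)$. The corresponding monomial is $y_1T_d$. With $P_0=P^{(d_r+1)}$, and using \eqref{eq:Q}, we find $u=P_0(y)/Q_0(y)+O(\eps y_1)$. On an arc of depth $r$ with $w=0$ we have $\eps\to0$, so $J(m)=-P_0(m)/Q_0(m)$. By homogeneity and continuity, and as the sector was arbitrary, $J=-P_0/Q_0$ on $\rr^r_{>0}$.

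\smallskip
\emph{Step 5: the remainder.} Consider $R=PQ_0-P_0Q\in\mathcal A[Y]$. As a function on $D^*$ it equals $Q\,Q_0\cdot(u+J)$. By \eqref{eq:Q} and \eqref{eq:match} it is $o(\tau^{2d_k+1})$ along each arc of depth $k$. Lemma~\ref{lem:arcs} with exponent $2d$ gives
\[ R(z)=R_0(y)+O(\eps T_d^2)\,,\qquad |R_0|\lesssim T_d^2\,,\qquad\text{where }R_0=R^{(2d_r)}\,. \]
Dividing by $QQ_0$ and using \eqref{eq:Q}, we obtain \eqref{eq:expansion} with the bounded function $b=R_0/Q_0^2$.

\smallskip
\emph{Step 6: the Lipschitz bound.} Let $y^{[j]}$ be $y$ with its $j$-th entry replaced by $0$. Monotonicity and concavity give
\[ 0\le y_j\,\partial_jJ(y)\le J(y)-J(y^{[j]})\,. \]
Consider an arc of depth $k$. If $j\le k$, then $\partial_jJ\le J(y)/y_j=O(1)$. If $j>k$, then $y_j$ is constant and both $J(y)$ and $J(y^{[j]})$ are $\kappa(m)\tau+o(\tau)$. In either case $\partial_jJ=o(\tau)$. Now $Q_0^2\,\partial_jJ$ is a homogeneous polynomial of degree $2d_r$, and Lemma~\ref{lem:arcs}(a) with exponent $2d$ shows that it is $O(T_d^2)$. So $\partial_jJ$ is bounded, and $J$ is Lipschitz.

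\smallskip
\emph{Step 7: the case $J=0$.} For $m\in\zz^r_{>0}$, the subharmonic function $u(t^{m_1},\ldots,t^{m_r},0)$ tends to $b(m)$ as $t\to0$, by \eqref{eq:expansion}. Its value at $0$ is its upper limit, so $b(m)=u(0)$. By homogeneity and continuity $b$ is the constant $u(0)$.
\end{proof}

Given a finite tuple $G$ of holomorphic functions, we write $u\approx\log|G|$ if there are constants $c,c',c''>0$ with
\[ c'\log|G|-c''\le u\le c\log|G|+c''\,. \]

\begin{corollary}\label{cor:ideal}
In the situation of Theorem~\ref{thm:local}, there is a finite tuple $G$ of monomials in $z_1,\ldots,z_r$ such that $u\approx\log|G|$ near $p$. If $u(p)>-\infty$, then $u$ is continuous at $p$.
\end{corollary}

\begin{proof}
For $I\subset\{1,\ldots,r\}$ let $1_I$ be its indicator vector, and let $\II$ be the set of those $I$ with $J(1_I)>0$. We claim that
\begin{equation}\label{eq:compare}
J(y)\asymp\sum_{I\in\II}\min_{j\in I}y_j\qquad\text{on }\rr^r_{\ge0}\,.
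\end{equation}
We may assume $y_1\ge\cdots\ge y_r$. Let $k\ge0$ be maximal with $J(1_{\{1,\ldots,k\}})=0$. By monotonicity $J(y_1,\ldots,y_k,0)=0$, and no $I\in\II$ is contained in $\{1,\ldots,k\}$. If $k=r$, both sides of \eqref{eq:compare} vanish. Otherwise the right hand side is comparable to $y_{k+1}$. So is the left hand side, since monotonicity and the Lipschitz bound give
\[ y_{k+1}\,J(1_{\{1,\ldots,k+1\}})\le J(y)=J(y)-J(y_1,\ldots,y_k,0)\lesssim y_{k+1}\,. \]

Let $G$ consist of all products $\prod_{I\in\II}z_{j(I)}$ with $j(I)\in I$; thus $G=1$ if $\II$ is empty. The right hand side of \eqref{eq:compare} is $-\log|G|$. So $u\approx\log|G|$ off $|E|$ by \eqref{eq:expansion}, and then on $|E|$ by \eqref{eq:limsup}. If $u(p)>-\infty$, then $\II$ is empty and $J=0$. Step~7 and \eqref{eq:limsup} then show that $u$ is continuous at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
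Let $Z$ be the set where the local potentials equal $-\infty$. It is contained in $S$. Fix $p\in X$, and take $u$ and $\pi\colon X'\to X_0$ as in Definition~\ref{def:rough}. Near each $x\in X'$ we have $u\circ\pi\approx\log|G|$ for a holomorphic tuple $G$. This is Corollary~\ref{cor:ideal} if $\pi(x)\in|E|$, and otherwise $G=1$ will do. Hence $\pi^{-1}Z$ is analytic. By Remmert's proper mapping theorem, so is $Z\cap X_0$.

Let $f$ be a tuple of generators of the ideal of $Z$ near $p$. Near $x\in\pi^{-1}(p)$ the tuples $G$ and $f\circ\pi$ have the same zero set. By the Nullstellensatz, $|G|^M\lesssim|f\circ\pi|$ and $|f\circ\pi|^M\lesssim|G|$ for some $M>0$. So $u\circ\pi\approx\log|f\circ\pi|$ near $x$. Since $\pi$ is proper, finitely many of these neighbourhoods cover the preimage of a neighbourhood of $p$. Since $\pi$ is surjective, we conclude that
\[ u\approx\log|f|\qquad\text{near }p\,. \]
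Pulling back along $\varphi$ and taking Lelong numbers gives the inequalities of (a) over this neighbourhood, with constants independent of $\varphi$. Covering $K$ by finitely many such neighbourhoods proves (a).

By Corollary~\ref{cor:ideal}, $u\circ\pi$ is continuous off $\pi^{-1}Z$. A proper surjection of manifolds is a quotient map, so $u$ is continuous off $Z$. At a point of $Z$ it tends to $-\infty$. This proves (b).
\end{proof}

\begin{remark}\label{rem:sharp}
Neither theorem follows from semipositivity alone. Take the trivial bundle near $0\in\cc^2$, with $E=\{z_1z_2=0\}$. The potential $-\log(-\log(|z_1|^2+|z_2|^2))$ is psh, smooth off the origin and unbounded, but all its height jumps vanish. The potential $\frac12\log(|z_1-z_2|^2+|z_1|^4)$ has jump $2$ along $(t,t)$ and jump $1$ along $(t,2t)$, so it is not within bounded distance of any function of $y$.

The error term in \eqref{eq:expansion} is optimal, even for biextension metrics. A constant section $a$ of the Tate curve $\cc^*/z^{\zz}$ has local potential $(\log|a|)^2/|\log|z||$.
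\end{remark}

\section{Applications}\label{sec:applications}

We now specialize to the biextension metric.

\subsection{A question of Hain}\label{sec:hain}

Let $\VV$ and $\nu$ be as in Theorem~\ref{thm:hodge}, and put $\ov L=\nu^*\ov\BB$. We use the following known facts.
\begin{enumerate}
\item[(i)] The bundle $\ov L$ is semipositive \cite[Theorem~13.1]{Hain}, \cite[Theorem~8.2]{PP}. A positive power of it extends with continuous metric over the smooth locus of $E$; see \cite[Theorem~1.3]{BHJ} and the references there.
\item[(ii)] In a small adapted chart in which the monodromy is unipotent, $L$ has a generating section $s$ over $D^*$ given by an admissible biextension variation. Its height $h$ is $\mu_jy_j+O(1)$ near each smooth point of $E$ on $z_j=0$, for constants $\mu_j$ \cite[Theorems~24 and~81]{BP}; see also \cite[Lemma~5.7]{HP}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
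By (i), $\ov L$ is semipositive and Lear-extendable. Let $u=-\frac1N\log\|e\|$ be a local potential on a small open set $X_0$. The finite \'etale cover of $X_0\cap U$ that trivializes $\VV/3\VV$ extends to a finite normal cover of $X_0$, by the Grauert--Remmert theorem. After shrinking $X_0$, resolution of singularities gives a proper surjection $\pi\colon X'\to X_0$ from a manifold, factoring through this cover, such that $\pi^{-1}|E|$ is a normal crossings divisor. The local monodromies of $\pi^*\VV$ are quasi-unipotent by Borel's theorem and trivial modulo $3$, so they are unipotent. The pullback of $\nu$ is admissible.

In an adapted chart of $X'$, take $s$ and $h$ as in (ii). Write $s^{\otimes N}=f\cdot\pi^*e$, with $f$ holomorphic and nowhere zero on $D^*$. Then
\[ N\,u\circ\pi=Nh+\log|f|\,. \]
As $u\circ\pi$ is locally bounded above, (ii) shows that $(z_1\cdots z_r)^Mf$ is bounded near each smooth point of the boundary, for $M$ large. By the theorems of Riemann and Hartogs it extends holomorphically to $D$. Hence $f$ is a Laurent monomial in $z_1,\ldots,z_r$ times a unit, and $\log|f|$ lies in $\mathcal A[Y]$. By Proposition~\ref{prop:height}, $u\circ\pi$ is roughly polynomial, so Theorem~\ref{thm:main} applies.

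In an adapted chart of $X$ itself the monodromy is already unipotent. The same argument then works with $\pi$ the identity, and Theorem~\ref{thm:local} gives the last assertion.
\end{proof}

Hain asked when the biextension metric extends over the boundary; see the introduction of \cite{BP}. Suppose that $E$ has normal crossings. Recall that $\nu$ is \emph{singular} at $p$ if its class in $H^1(D^*,\VV_\qq)$ is non-zero, for a small adapted chart $D$ at $p$. Brosnan and Pearlstein \cite[Section~1]{BP} show that this happens if and only if the function $J$ at $p$ is non-zero, so that singularities obstruct a continuous extension. By \eqref{eq:compare} and Corollary~\ref{cor:ideal}, $J\ne0$ is equivalent to $p\in Z$. Theorem~\ref{thm:hodge} thus shows that there is no other obstruction.

\begin{corollary}\label{cor:continuous}
Assume that $E$ has normal crossings. Then $Z$ is the set of singular points of $\nu$. The metric of $\nu^*\ov\BB$ extends continuously over a neighbourhood of $p$ if and only if $\nu$ is not singular at $p$.
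\end{corollary}

For the normal function of the Ceresa cycle on $\mm_g$, $g\ge2$, the bundle $\nu^*\ov\BB$ is the Hain--Reed line bundle \cite{HR}. Our results apply to it in the orbifold charts of $\ov\mm_g$. De~Jong and F.~Shokrieh \cite[Theorem~B]{dJS} listed the stable curves at which its height jump vanishes. Combining their list with Corollary~\ref{cor:continuous} gives the exact locus of continuity.

\begin{corollary}
The Hain--Reed metric extends continuously near a point of $\ov\mm_g$ if and only if the corresponding stable curve is tree-like or consists of two smooth rational curves meeting in $g+1$ points.
\end{corollary}

\subsection{A Chern--Weil formula}

Let $X$ be projective and let $E$ have simple normal crossings. To a psh metric that is locally bounded on $U$, together with a non-zero rational section, A.~Botero, Burgos Gil, Holmes and de~Jong \cite{BBHJ} attach a nef b-divisor $\mathbf D$. On a modification of $X$, it is the pullback of the divisor of the section minus the divisor of generic Lelong numbers. They prove that $\mathbf D^n=\int_Uc_1^n$ if the metric has \emph{toroidal singularities} \cite[Section~1.2]{BBHJ}. This condition holds when, in adapted charts, each local potential is the sum of a bounded function and a function of $y$ that is convex, Lipschitz and bounded above. They verify it on the universal abelian variety. By Theorem~\ref{thm:hodge} it holds for every $\nu^*\ov\BB$, the function of $y$ being $-J$.

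\begin{corollary}
In the situation of Theorem~\ref{thm:hodge}, with $X$ projective and $E$ a simple normal crossings divisor, the biextension metric has toroidal singularities, and
\[ \int_Uc_1(\nu^*\ov\BB)^n=\mathbf D^n\,. \]
\end{corollary}

For the Gross--Schoen cycle, a volume identity of this kind was obtained by Z.~Gao and S.~Zhang \cite{GZ} using Deligne pairings.

\subsection{The Zhang--Kawazumi invariant}

Let $D$ be a small universal deformation space of a stable curve of genus $g\ge2$ with $r\ge1$ nodes, where the $j$-th node is smoothed by the parameter $z_j$. Let $\Gamma$ be the polarized dual graph. Zhang \cite{Zh} defines invariants $\lambda$ and $\phi$ of compact Riemann surfaces, which we regard as functions on $D^*$; the second was also introduced by N.~Kawazumi. He also defines invariants $\lambda(\Gamma;y)$ and $\phi(\Gamma;y)$, which are rational functions of the edge lengths $y\in\rr^r_{>0}$, homogeneous of degree one.

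Let $\Omega$ be the period matrix in a symplectic basis adapted to the vanishing cycles. By the Picard--Lefschetz formula and the nilpotent orbit theorem,
\begin{equation}\label{eq:period}
\pi\,v^t(\im\Omega)v=q_y(v)+q'_z(v)\,,\qquad q_y(v)=\tfrac12\sum_jy_j\,\ell_j(v)^2\qquad(v\in\rr^g)\,.
\end{equation}
Here $\ell_j(v)$ is the coefficient of the $j$-th edge in the image of $v$ under a fixed surjection $\zz^g\to H_1(\Gamma,\zz)$, extended $\rr$-linearly. The quadratic form $q'_z$ depends continuously on $z\in D$, and $q'_0$ is positive definite on $\bigcap_j\ker\ell_j$.

\begin{theorem}\label{thm:ZK}
As $z\to0$ in $D^*$ we have
\[ \lambda=\lambda(\Gamma;y)-\tfrac12\log\det\im\Omega+O(1)\,,\qquad \phi=\phi(\Gamma;y)+O(1)\,. \]
\end{theorem}

That $\phi(\Gamma;y)$ governs $\phi$ on $D^*$ was conjectured by de~Jong \cite[Conjecture~1.2]{dJ2}, who treated hyperelliptic curves. For families over a disc, the two formulas are due to de~Jong and Shokrieh \cite{dJS} and R.~Wilms \cite{W2}, and we use their results to identify the main terms. Y.~Song \cite{So} obtained the formula for $\phi$ with error $o(|y|)$. G.~Faltings \cite{Fa} studied his delta-invariant $\delta_F$ over polydiscs by a different method; it is a linear combination of $\lambda$ and $\phi$ up to a constant.

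We need one estimate for theta functions. For a non-zero holomorphic function $\theta$ on $(\cc^*)^g$, let $\mathrm m(\theta)$ be the mean of $\log|\theta|$ over the unit torus. Put
\[ \theta_a(\xi)=\sum_{k\in\zz^g}e^{\pi i(k+a)^t\Omega(k+a)}\,\xi^k\,,\qquad \Theta=\int_{[0,1]^g}\mathrm m(\theta_a)\,da\,. \]
Then $\Theta+\frac14\log\det\im\Omega$ is the mean over the jacobian of the logarithm of the usual norm of Riemann's theta function.

\begin{lemma}\label{lem:theta}
Let $\mu_y(a)=\min_{v\in a+\zz^g}q_y(v)$. Then $\Theta=-\int_{[0,1]^g}\mu_y(a)\,da+O(1)$ as $z\to0$ in $D^*$.
\end{lemma}

\begin{proof}
Every $v\in\rr^g$ is congruent modulo $\zz^g$ to a vector $v'$ in a fixed bounded set, with $|\ell_j(v')|\le|\ell_j(v)|$ for all $j$. To see this, write the image of $v$ in $H_1(\Gamma,\rr)$ as a positive combination of at most $r$ simple cycles, each oriented according to the signs of the $\ell_j(v)$. Subtract the integer parts of the coefficients, and then subtract a suitable integral vector of $\bigcap_j\ker\ell_j$. In particular, $\mu_y(a)$ is attained in a fixed bounded set.

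There are $M,c>0$ with $q_z'(v)+M\sum_j\ell_j(v)^2\ge c|v|^2$ for $z$ near $0$. If all $y_j\ge2M$, then for $v\in a+\zz^g$ we get from \eqref{eq:period}
\[ \pi\,v^t(\im\Omega)v\ \ge\ \sum_j(\tfrac12y_j-M)\,\ell_j(v')^2+c|v|^2\ \ge\ \mu_y(a)+c|v|^2-O(1)\,. \]
So the $k$-th coefficient of $e^{\mu_y(a)}\theta_a$ is $O(e^{-c|k+a|^2})$, uniformly in $z$ and $a\in[0,1]^g$. The coefficient at a bounded minimizer of $q_y$ is bounded away from zero. Hence the functions $e^{\mu_y(a)}\theta_a$ lie in a compact set of non-zero holomorphic functions on $(\cc^*)^g$.

It remains to note that $\mathrm m$ is continuous, and so bounded on this set. Indeed, locally uniform convergence to a non-zero limit implies convergence of $\log|\theta|$ in $L^1_{\mathrm{loc}}$. The means of $\log|\theta|$ over tori are convex functions of the logarithmic radii and converge in $L^1_{\mathrm{loc}}$, so they converge pointwise.
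\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ZK}]
Put $\lambda'=\lambda+\frac12\log\det\im\Omega$. Over $\mm_g$, the Hain--Reed bundle is isomorphic to the $(8g+4)$-th power of the determinant of the Hodge bundle, and its Lear extension differs from that power by a boundary divisor \cite{HR}. The logarithm of the ratio of the Hain--Reed metric to the Hodge metric is $(8g+4)\lambda$ up to a constant \cite[Theorem~1.4]{dJ1}. The wedge product of the normalized differentials generates the determinant of the Hodge bundle over $D$, and its squared Hodge norm is $\det\im\Omega$. Therefore $(8g+4)\lambda'$ is a linear form in $y$ minus a local potential. By Theorem~\ref{thm:hodge}, $\lambda'=f_1(y)+O(1)$, with $f_1$ continuous on $\rr^r_{>0}$ and homogeneous of degree one.

Up to constants depending only on $g$, we have
\[ \lambda=\frac{g-1}{6(2g+1)}\,\phi+\frac1{12}\,\delta_F\,,\qquad \delta_F=2\phi-24\,\Theta-6\log\det\im\Omega\,. \]
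The first identity is the definition of $\lambda$ in \cite[Section~1.4]{Zh}, and the second is \cite[Theorem~1.1]{W1}. Thus $\frac{g}{4g+2}\,\phi-\lambda'-2\Theta$ is constant. The integral in Lemma~\ref{lem:theta} is concave and homogeneous of degree one in $y$. So $\phi=f_2(y)+O(1)$, with $f_2$ also continuous on $\rr^r_{>0}$ and homogeneous of degree one.

Finally, restrict to the disc $t\mapsto(t^{m_1},\ldots,t^{m_r},0)$, with $m\in\zz^r_{>0}$. Its weighted dual graph is $\Gamma$ with edge lengths $m$. The one-parameter results \cite[Theorem~C]{dJS} and \cite{W2} give $f_1(m)=\lambda(\Gamma;m)$ and $f_2(m)=\phi(\Gamma;m)$. By homogeneity and continuity these identities hold on all of $\rr^r_{>0}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKT} B.~Bakker, B.~Klingler and J.~Tsimerman, \emph{Tame topology of arithmetic quotients and algebraicity of Hodge loci}, J. Amer. Math. Soc. 33 (2020).

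\bibitem{BBHJ} A.~M.~Botero, J.~I.~Burgos Gil, D.~Holmes and R.~de~Jong, \emph{Chern--Weil and Hilbert--Samuel formulae for singular hermitian line bundles}, Doc. Math. 27 (2022).

\bibitem{BP} P.~Brosnan and G.~Pearlstein, \emph{Jumps in the Archimedean height}, Duke Math. J. 168 (2019); arXiv:1701.05527.

\bibitem{BHJ} J.~I.~Burgos Gil, D.~Holmes and R.~de~Jong, \emph{Positivity of the height jump divisor}, Int. Math. Res. Not. (2019); arXiv:1701.00370.

\bibitem{BHJab} J.~I.~Burgos Gil, D.~Holmes and R.~de~Jong, \emph{Singularities of the biextension metric for families of abelian varieties}, Forum Math. Sigma 6 (2018).

\bibitem{CK} E.~Cattani and A.~Kaplan, \emph{Degenerating variations of Hodge structure}, Ast\'erisque 179--180 (1989).

\bibitem{CKS} E.~Cattani, A.~Kaplan and W.~Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. 123 (1986).

\bibitem{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

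\bibitem{Fa} G.~Faltings, \emph{Arakelov geometry on degenerating curves}, J. Reine Angew. Math. 771 (2021).

\bibitem{GZ} Z.~Gao and S.~Zhang, \emph{Heights and periods of algebraic cycles in families}, arXiv:2407.01304.

\bibitem{Hain} R.~Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, Handbook of Moduli, vol.~I, International Press, 2013.

\bibitem{HR} R.~Hain and D.~Reed, \emph{On the Arakelov geometry of moduli spaces of curves}, J. Differential Geom. 67 (2004).

\bibitem{HP} T.~Hayama and G.~Pearlstein, \emph{Asymptotics of degenerations of mixed Hodge structures}, Adv. Math. 273 (2015).

\bibitem{dJ1} R.~de~Jong, \emph{Second variation of Zhang's $\lambda$-invariant on the moduli space of curves}, Amer. J. Math. 135 (2013).

\bibitem{dJ2} R.~de~Jong, \emph{Point-like limit of the hyperelliptic Zhang--Kawazumi invariant}, arXiv:1512.04268.

\bibitem{dJS} R.~de~Jong and F.~Shokrieh, \emph{Jumps in the height of the Ceresa cycle}, arXiv:2104.10060.

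\bibitem{Ka1} M.~Kashiwara, \emph{The asymptotic behavior of a variation of polarized Hodge structure}, Publ. Res. Inst. Math. Sci. 21 (1985).

\bibitem{Ka2} M.~Kashiwara, \emph{A study of variation of mixed Hodge structure}, Publ. Res. Inst. Math. Sci. 22 (1986).

\bibitem{Ki} C.~O.~Kiselman, \emph{Attenuating the singularities of plurisubharmonic functions}, Ann. Polon. Math. 60 (1994).

\bibitem{Pe} G.~Pearlstein, \emph{$SL_2$-orbits and degenerations of mixed Hodge structure}, J. Differential Geom. 74 (2006).

\bibitem{PP} G.~Pearlstein and C.~Peters, \emph{Differential geometry of the mixed Hodge metric}, Comm. Anal. Geom. 27 (2019).

\bibitem{Siu} Y.-T.~Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974).

\bibitem{So} Y.~Song, \emph{Asymptotic behavior of the Zhang--Kawazumi's $\varphi$-invariants}, preprint.

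\bibitem{W1} R.~Wilms, \emph{New explicit formulas for Faltings' delta-invariant}, Invent. Math. 209 (2017).

\bibitem{W2} R.~Wilms, \emph{Degeneration of Riemann theta functions and of the Zhang--Kawazumi invariant with applications to a uniform Bogomolov conjecture}, arXiv:2101.04024.

\bibitem{Zh} S.~Zhang, \emph{Gross--Schoen cycles and dualising sheaves}, Invent. Math. 179 (2010).

\end{thebibliography}

\end{document}
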